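\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Optimality of the exponent $5/2$ in the regularity criterion at one scale for the forced Navier--Stokes equations}
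\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wu and Zhou proved that a suitable weak solution of the Navier--Stokes equations is regular if its $L^p$ norm on a single cylinder is small for some $p>5/2$. We show that $5/2$ is the threshold for such criteria when a small force is allowed. For every $p<5/2$ we construct suitable weak solutions that have a singular point, although
$$
\iint_{Q(1)}|u|^{p}+|\Pi|^{p/2}+|f|^{5/3}\,dxdt
$$
is arbitrarily small and $f$ is smooth. For $p>5/2$ there are no such solutions. The proof carries a known blow-up solution across the cylinder inside a fast vortex ring with a stagnant core, which we construct to all orders. We also show that, in the same class of forces, the one-scale criteria used to bound the box dimension of the singular set are false below the exponent $25/23$.
\end{abstract}

\section{Introduction}

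We consider the three-dimensional incompressible Navier--Stokes equations
\begin{equation}\label{NS}
u_t-\Delta u+u\cdot\nabla u+\nabla\Pi=f,\qquad \Div u=0,
\end{equation}
with velocity $u$, pressure $\Pi$ and external force $f$.

Partial regularity theory for \eqref{NS} rests on a criterion of Caffarelli, Kohn and Nirenberg \cite{CKN}. In the form given in \cite{Lin,LS}, it says that a suitable weak solution with a small force is bounded in $Q(1/2)$ if
\begin{equation}\label{Lin}
\iint_{Q(1)}|u|^3+|\Pi|^{3/2}\,dxdt\le\varepsilon .
\end{equation}
Kukavica \cite{Ku}, who worked with forces in the scale-invariant space $L^{5/3}$, asked whether the exponent $3$ can be lowered and whether the pressure can be removed. For $f=0$, Guevara and Phuc \cite{GP} lowered the exponent, and He, Wang and Zhou \cite{HWZ} reached the condition
\begin{equation}\label{HWZ}
\|u\|_{L^{p,q}(Q(1))}+\|\Pi\|_{L^1(Q(1))}\le\varepsilon,\qquad 1\le 2/p+3/q<2 .
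\end{equation}
Wolf \cite{Wolf} removed the pressure from \eqref{Lin}. After the intermediate result \cite{JWZ}, Wang, Wu and Zhou \cite{WWZ} obtained the criterion
\begin{equation}\label{WWZ}
\iint_{Q(1)}|u|^{p}\,dxdt\le\varepsilon,\qquad p>5/2 ;
\end{equation}
see \cite{Kwon} for mixed norms.

The arguments for \eqref{HWZ} and \eqref{WWZ} stop at the same exponent because an interpolation inequality no longer absorbs the cubic term of the local energy inequality. This does not decide whether the criteria themselves fail there. The conclusion of a criterion is that the solution is bounded, so a counterexample must have a singular point. Singular solutions with a smooth force were recently constructed by OpenAI \cite{OAI}; see also Lei and Ren \cite{LR}. Rescaling such a solution does not give a counterexample, since it leaves the $L^{5/3}$ norm of the force unchanged.

Our main result is that the criteria do fail, in the whole range $2/p+3/q>2$.

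\begin{theorem}\label{main}
Let $1\le p,q\le\infty$ with $2/p+3/q>2$, and let $1\le l<5/4$. There is $s>5/3$ with the following property. For every $\varepsilon>0$ there exist $f\in C^\infty(\overline{Q(1)})$ and a suitable weak solution $(u,\Pi)$ of \eqref{NS} in $Q(1)$, smooth for $t<0$, such that
\begin{equation}\label{small}
\|u\|_{L^{p,q}(Q(1))}+\|\Pi\|_{L^l(Q(1))}+\|f\|_{L^s(Q(1))}\le\varepsilon
\end{equation}
and $(0,0)$ is a singular point of $u$.

If $1<p=q<5/2$ and the pressure is omitted from \eqref{small}, one can take any $1\le s<p/(p-1)$.
\end{theorem}

To locate the threshold, we check that the known positive result survives in the same class of forces.

\begin{theorem}\label{pos}
For every $p>5/2$ there is $\varepsilon>0$ with the following property. Let $(u,\Pi)$ be a suitable weak solution of \eqref{NS} in $Q(1)$, with $f\in L^s(Q(1))$ for some $s>5/2$. If
$$
\|u\|_{L^p(Q(1))}+\|\Pi\|_{L^1(Q(1))}+\|f\|_{L^{5/3}(Q(1))}\le\varepsilon,
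$$
then $(0,0)$ is a regular point.
\end{theorem}

\begin{remark}
For smooth $f$, smallness of $\iint_{Q(1)}|u|^p+|\Pi|^{p/2}+|f|^{5/3}$ therefore implies regularity if $p>5/2$ and does not if $p<5/2$. This answers the question on the exponent in \eqref{Lin} for every $p\ne5/2$. For $p<5/3$, the second part of Theorem \ref{main} gives forces that are small in $L^s$ with $s>5/2$, the class used in \cite{CKN}.
\end{remark}

\begin{remark}
We do not settle the endpoint $p=5/2$. We also do not obtain $f=0$ in Theorem \ref{main}; such an example would in particular be a singular solution of the unforced equations. Theorem \ref{main} and Theorem \ref{box}(i) below use the blow-up theorem of \cite{OAI,LR}, only through the statement in Lemma \ref{blow}.
\end{remark}

The idea behind Theorem \ref{main} is the following. A vortex ring of size $a$ survives viscosity for a time of order $a^2$. It can therefore cross the unit ball if its speed is slightly larger than $a^{-2}$. Such a ring contributes about
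$$
(a^{-2})^p\cdot a^3\cdot a^2=a^{5-2p}
$$
to $\iint|u|^p$, and this is small exactly when $p<5/2$. We place a blow-up solution of size $a$ in the ring and time it to become singular on reaching the origin. It spends only a small fraction of its lifetime in $B(1)$, so its force is small there.

There are two difficulties. The ring must solve the equations very accurately over a polynomially large number of turnover times. Moreover, the strain of an ordinary ring, of order $a^{-3}$, would destroy the solution being carried. We need a ring that contains a ball of fluid in rigid translation. The next proposition provides one, in units in which the core radius and the circulation are of order one.

\begin{prop}\label{ring}
Fix integers $m\ge4$ and $N\ge1$. For small $\delta>0$ put $\nu=\delta^m$ and $T=\delta/\nu$. There exist smooth $V,P,g$ on $\R^3\times[-T,0]$ and a smooth curve $\xi(t)=Z(t)e_3$, with $Z(0)=0$, such that
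$$
V_t-\nu\Delta V+V\cdot\nabla V+\nabla P=g,\qquad\Div V=0,
$$
and the following hold with constants independent of $\delta$ and $t$.
\begin{enumerate}[(i)]
\item $V=\xi'(t)$ in $B(\xi(t),1/2)$, and $Z'(t)\le-\delta$.
\item $|V|\le C\delta^{-4}(1+|x-\xi(t)|)^{-3}$, and $\curl V=0$ outside $B(\xi(t),3/\delta)$.
\item $\|P(t)\|_{L^l(\R^3)}\le C_l\,\delta^{-8}$ for $1<l<\infty$.
\item $|g|\le C\delta^N+C\delta^{-5}\nu^2\,\mathbf 1_{B(\xi(t),1)}$.
\end{enumerate}
\end{prop}

Inviscid rings with a hollow core go back to Hicks \cite{Hicks}. Expansions of thin viscous rings with a Gaussian core are due to Fukumoto and Moffatt \cite{FM} and to Gallay and \v Sver\'ak \cite{GS}. As in \cite{Ga,GS}, we invert the linearized planar operator in angular modes. In a stagnant core this operator degenerates. We let the core rotate at a rate only slightly above the viscous rate, and we use different weights for the even and odd parts of the stream function. The inverse then loses only logarithms, and the expansion continues to every order. Moving vortices also serve as building blocks in convex integration \cite{NW}. The device of cutting off a vector potential to make room for a blow-up solution appears in \cite{CCN}.

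We next turn to the box dimension of the singular set. The known bounds come from criteria at one scale. Put
$$
\mathcal H(R)=\iint_{Q(R)}|\nabla u|^2+|u|^{10/3}+|\Pi|^{5/3}+|\nabla\Pi|^{5/4}\,dxdt .
$$
Suppose that, for absolute constants $\varepsilon$ and $R_0$,
\begin{equation}\label{density}
\mathcal H(R)\le\varepsilon R^\gamma\ \text{ for some }R<R_0\quad\Longrightarrow\quad(0,0)\text{ is regular}.
\end{equation}
Then a covering argument bounds the box dimension by $\gamma$. Starting with \cite{Ku}, the bound has been lowered repeatedly with the aim of reaching $1$. Wang and Yang \cite{WY} obtained $7/6$, and Lu, Chi and Ren \cite{LCR} recently proved \eqref{density} with $\gamma=15/13$ for $f=0$. A much simpler way of transporting a singularity shows that this approach has a limit.

\begin{theorem}\label{box}
Let $\gamma<25/23$.
\begin{enumerate}[(i)]
\item For every sufficiently small $R$ there is a suitable weak solution in $Q(R)$, with smooth force and singular at $(0,0)$, such that
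$$R^{-\gamma}\mathcal H(R)+\|f\|_{L^{5/3}(Q(R))}\to0\quad\text{as }R\to0 .$$
\item Suppose that \eqref{NS} with $f=0$ has a smooth solution $(v,\pi)$ in $Q(1)$ that is singular at $(0,0)$ and satisfies
\begin{equation}\label{typeI}
|v|^2+|\nabla v|+|\pi|\le Cd^{-2},\qquad|\nabla\pi|\le Cd^{-3},\qquad d=|x|+\sqrt{-t}.
\end{equation}
Then (i) holds with $f=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{box} concerns the criterion \eqref{density}. It does not say that the box dimension can exceed $1$. Part (ii) is conditional. An unforced discretely self-similar blow-up has been announced by Alp\"oge and Buckmaster (see \cite[Section 1.3]{LR}), but we do not use that announcement.
\end{remark}

Section \ref{s2} collects the results we quote and two auxiliary lemmas. Section \ref{s3} constructs the ring. Theorems \ref{main}, \ref{pos} and \ref{box} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

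\medskip
\noindent{\bf Notations:} We write $B(x,r)$ for the open ball in $\R^3$, $B(r)=B(0,r)$ and $Q(r)=B(r)\times(-r^2,0)$. The disc of radius $r$ about the origin of $\R^2$ is $D_r$. We set $L^{p,q}=L^p_tL^q_x$. The mean of $\Pi(\cdot,t)$ over $B(r)$ is $\overline\Pi_r$, and $R_i$ are the Riesz transforms. Repeated indices are summed. Constants $C$ may change from line to line and may depend on the fixed exponents, but never on $\delta$ or on a scale.

\section{Preliminaries}\label{s2}

\begin{definition}
A pair $(u,\Pi)$ is a suitable weak solution of \eqref{NS} in $Q(R)$ if $u\in L^{\infty,2}$, $\nabla u\in L^2$ and $\Pi\in L^{3/2}$ there, \eqref{NS} holds in distributions, and
\begin{equation}\label{LEI}
\int|u(t)|^2\phi+2\int_{-R^2}^t\!\int|\nabla u|^2\phi\le\int_{-R^2}^t\!\int|u|^2(\phi_t+\Delta\phi)+(|u|^2+2\Pi)u\cdot\nabla\phi+2f\cdot u\,\phi
\end{equation}
for a.e.\ $t$ and all smooth $\phi\ge0$ vanishing near the parabolic boundary. The point $(0,0)$ is regular if $u\in L^\infty(Q(r))$ for some $r>0$, and singular otherwise.
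\end{definition}

\begin{lemma}[{\cite[Proposition 1]{CKN}}]\label{CKN}
There are an absolute constant $\varepsilon_1>0$ and, for $s>5/2$, a constant $\varepsilon_2(s)>0$ such that a suitable weak solution with $\Div f=0$ is bounded in $Q(r/2)$ whenever
$$
r^{-2}\iint_{Q(r)}|u|^3+|\Pi|^{3/2}\le\varepsilon_1,\qquad r^{3s-5}\iint_{Q(r)}|f|^s\le\varepsilon_2(s).
$$
\end{lemma}

\begin{lemma}[{\cite[Lemma V.3.1]{Gi}}]\label{iter}
Let $I\ge0$ be bounded on $[1/2,1]$ and let $\beta>0$. If $I(r)\le\frac12I(r')+A(r'-r)^{-\beta}$ for all $1/2\le r<r'\le1$, then $I(1/2)\le C_\beta A$.
\end{lemma}

\begin{lemma}[{\cite{OAI}, \cite[Corollary 1.3]{LR}}]\label{blow}
There exist $F\in C_c^\infty(B(1/4)\times\R)$ and a smooth solution $(v,\pi)$ of \eqref{NS} on $\R^3\times(-\infty,0)$, with force $F$, with the following properties. The fields $v$ and $\pi$ are supported in $B(1/4)$ and vanish for $t\le-1$. Moreover $v\in L^{\infty,2}$, $\nabla v\in L^2$, and $v$ is unbounded in every $Q(r)$.
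\end{lemma}

The cited solution starts from rest, has fixed compact support and has unbounded velocity at a finite time. By compactness it is unbounded near some point at that time. A translation and a rescaling give the normalization above.

\begin{lemma}\label{integ}
The solution of Lemma \ref{blow} satisfies $v\in L^{10/3}$, $\pi\in L^{5/3}$, $\nabla\pi\in L^{5/4}$, and $v\in L^{p,q}$ whenever $1\le p,q\le\infty$ and $2/p+3/q\ge2$.
\end{lemma}

\begin{proof}
Interpolation between $L^{\infty,2}$ and $L^{2,6}$ gives $v\in L^{10/3}$ and the last claim for $q\le6$. Since $\pi$ has compact support, $\pi=R_iR_j(v_iv_j)+\Delta^{-1}\Div F$. The pressure bounds follow from $|v|^2\in L^{5/3}$ and $v\cdot\nabla v\in L^{5/4}$.

For $q>6$ it suffices to interpolate between $L^{2,6}$ and $L^{1,\infty}$. We recall the proof that $v\in L^{1,\infty}$ from \cite{FGT}. The function $y=1+\|\nabla v\|_2^2$ is integrable on $(-1,0)$ and satisfies $y'+\|\Delta v\|_2^2\le Cy^3$. Dividing by $y^2$ shows that $y^{-2}\|\Delta v\|_2^2$ is integrable. Agmon's inequality gives $\|v\|_\infty\le C(y^{-2}\|\Delta v\|_2^2)^{1/4}y^{3/4}$, and H\"older's inequality finishes the proof.
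\end{proof}

We now set up coordinates near a circle of radius $1/\delta$. Let $(r,\varphi,x_3)$ be cylindrical coordinates, and put
$$
y=(r-1/\delta,\ x_3-Z(t)),\qquad h=\delta r=1+\delta y_1,\qquad L=\log(1/\delta),
$$
$$
\cL\psi=h^{-1}\Div_y(h^{-1}\nabla_y\psi),\qquad \ell(y)=y_1+\delta y_1^2/2 .
$$
Then $\partial_1\ell=h$ and $\cL\ell=0$. Let $\Omega$ be smooth and supported in $\overline{D_3}$. The decaying divergence-free field with vorticity $-h\Omega e_\varphi$ is
\begin{equation}\label{BS}
h^{-1}\big(-\partial_2G\Omega\,e_r+\partial_1G\Omega\,e_3\big),
\end{equation}
where
$$
G\Omega(y)=-\frac1{2\pi}\int h(y)^{1/2}h(y')^{3/2}\,\mathcal F\Big(\frac{\delta^2|y-y'|^2}{h(y)h(y')}\Big)\Omega(y')\,dy',
$$
$$
\mathcal F(z)=\int_0^\pi\frac{\cos\alpha\,d\alpha}{\sqrt{2-2\cos\alpha+z}}=\log\frac8{\sqrt z}-2+O(z|\log z|)\quad(z\to0);
$$
see \cite[Section 2]{FS}. We have $\cL G\Omega=\Omega$, and $G\cL\phi=\phi$ for smooth $\phi$ supported in $\overline{D_3}$. We write $\cN\Omega=\frac1{2\pi}\log|\cdot|*\Omega$ for the planar potential.

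\begin{lemma}\label{green}
For $\Omega$ as above and small $\delta$,
$$
G\Omega=\cN\Omega-\frac{\delta L}{4\pi}\Big(\int\Omega\Big)y_1+k(\Omega)+E\Omega,\qquad
\|E\Omega\|_{C^{j+1}(D_4)}\le C_j\,\delta\|\Omega\|_{W^{j,4}}\quad(j\ge0).
$$
Here $k(\Omega)$ is a constant that depends linearly on $\Omega$ and vanishes when $\Omega$ is odd in $y_2$.
\end{lemma}

\begin{proof}
For $y,y'\in D_5$ the kernel of $G$ equals
$$
\frac1{2\pi}\log|y-y'|-\frac{\delta L}{4\pi}y_1-\frac1{2\pi}\Big(L+\log8-2+\frac32\delta Ly_1'\Big)+O\big(\delta(1+|\log|y-y'||)\big).
$$
The third term defines $k$, and the fourth gives $\|E\Omega\|_{L^\infty(D_5)}\le C\delta\|\Omega\|_{L^4}$. Also
$$
\cL E\Omega=(\Delta-\cL)\cN\Omega-\frac{\delta^2L}{4\pi h^3}\int\Omega ,
$$
whose norm in $W^{j,4}(D_5)$ is at most $C_j\delta\|\Omega\|_{W^{j,4}}$. Interior elliptic estimates and the Sobolev embedding give the claim.
\end{proof}

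\section{A vortex ring with a stagnant core}\label{s3}

This section proves Proposition \ref{ring}. Until the last step, derivatives and integrals are taken in $y$.

Call $\psi(y,t)$ \emph{admissible with speed $c(t)$} if $\Omega=\cL\psi$ is smooth and supported in $\overline{D_3}$, and $\psi=G\Omega-c(t)\ell+k(t)$ for some $k(t)$. If $Z'=c$, the velocity \eqref{BS}, seen from the moving frame, is $h^{-1}(-\partial_2\psi,\partial_1\psi)$. The equation for the azimuthal vorticity divided by $r$ then has the residual
\begin{equation}\label{res}
\cR(\psi)=\partial_t\Omega+h^{-1}\{\psi,\Omega\}-\nu\big(\Delta\Omega+3\delta h^{-1}\partial_1\Omega\big),
\end{equation}
where $\{\psi,\Omega\}=\partial_1\psi\,\partial_2\Omega-\partial_2\psi\,\partial_1\Omega$. It is supported in $\overline{D_3}$.

Similarly, call $\phi$ \emph{planar with speed $c(t)$} if it is smooth on $\R^2$, $\Delta\phi$ is supported in $\overline{D_3}$, and $\phi=\cN\Delta\phi-c(t)y_1+k(t)$.

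\subsection*{The profile and the weights}

Put
\begin{equation}\label{par}
\vartheta=1/T=\delta^{m-1},\qquad\mu=\delta^{m-2},\qquad\text{so that}\quad\nu=\delta\vartheta,\quad\vartheta=\delta\mu .
\end{equation}
Let $(\rho,\theta)$ be polar coordinates for $y$. Fix smooth functions $b_0>0$ and $b_1$ of $\rho$, with $b_1$ nonincreasing, such that $b_0=b_1=1$ for $\rho\le1$, while $b_0=\rho^{-2}$ and $b_1=0$ for $\rho\ge2$. Define
$$
w(\rho)=b_0(\rho)\mu^{b_1(\rho)},\qquad\psi_0(\rho)=\int_0^\rho z\,w(z)\,dz .
$$
Thus $w$ is the angular velocity of the planar vortex $\psi_0$. It equals $\mu$ in $D_1$ and $\rho^{-2}$ outside $D_2$. For $0\le\rho'\le\rho\le5$,
\begin{equation}\label{w}
|w^{(j)}(\rho)|\le C_jL^jw(\rho),\qquad w(\rho')\le Cw(\rho),\qquad\vartheta\le C\delta\,w(\rho).
\end{equation}
The vorticity $\Omega_0=\Delta\psi_0=\rho w'+2w$ is supported in $\overline{D_2}$. Since $\mu^{b_1}$ is monotone and bounded by $1$, we have $\|\Omega_0\|_{L^1}\le C$, and clearly $\|\Omega_0\|_{L^\infty}\le CL$. Hence
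\begin{equation}\label{Om0}
\int\Omega_0=2\pi,\qquad\|\Omega_0\|_{L^1}\le C,\qquad\|\Omega_0\|_{L^4}\le CL^{3/4}.
\end{equation}

For a family of smooth functions indexed by $\delta$, we write $\phi=\cO(A)$ if for every $\alpha$ and $j$ there is $C$ such that
$$
|\partial_y^\alpha(T\partial_t)^j\phi|\le CL^CA\qquad\text{on }D_4\times[-T,0].
$$
Let $\phi^e$ and $\phi^o$ be the even and odd parts of $\phi$ in $y_2$. We use the two classes
$$
\cX=\{\phi:\ \phi^e=\cO(w),\ \phi^o=\cO(\vartheta)\},\qquad
\cY=\{S:\ S^e=\cO(\vartheta w),\ S^o=\cO(w^2)\}.
$$
By \eqref{w}, $\psi_0$ is planar with speed $0$ and belongs to $\cX$. Both classes are preserved by $\partial_1$, by $\Delta$ and by multiplication by $h^{\pm1}$. The bracket of two functions of the same parity is odd, and the bracket of two functions of opposite parity is even. With \eqref{par} and \eqref{w}, this gives
\begin{equation}\label{rules}
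\begin{gathered}
\{\cX,\cX\}\subset\cY,\qquad(\cL-\Delta)\cX\subset\delta\cX,\qquad\nu\cX\subset\delta\cY,\\
\partial_t\cX\subset\cY,\qquad\partial_t\phi^o\in\delta\cY\quad\text{for }\phi\in\cX .
\end{gathered}
\end{equation}

\subsection*{The linearized planar problem}

The planar Euler operator linearized at $\psi_0$ is
$$
\Lambda\phi=\{\psi_0,\Delta\phi\}+\{\phi,\Omega_0\}=\partial_\theta M\phi,\qquad
M\phi=w(\Delta\phi-W\phi),\qquad W=\frac{w''+3w'/\rho}{w}.
$$
The potential $W=\cO(1)$ is supported in $1\le\rho\le2$. A direct computation gives
\begin{equation}\label{M}
M(\rho w\eta)=\rho^{-2}\big[\partial_\rho(\rho^3w^2\partial_\rho\eta)+\rho w^2(\partial_\theta^2\eta+\eta)\big].
\end{equation}

\begin{lemma}\label{invM}
Let $j\in\{0,1\}$. Let $H=\cO(w^{1+j})$ be supported in $\overline{D_3}$ and have zero mean on every circle about the origin. Then there is a smooth $\phi=\cO(w^j)$ such that $M\phi=H$, $\Delta\phi$ is supported in $\overline{D_3}$, and
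\begin{equation}\label{far}
\phi=\cN\Delta\phi+\frac1{2\pi}\,y\cdot\int y'H(y')\,dy' .
\end{equation}
If $H$ is even or odd in $y_2$, so is $\phi$.
\end{lemma}

\begin{proof}
The map $H\mapsto\phi$ below is linear, independent of $t$, and commutes with the reflection in $y_2$. So we may fix $t$. The equation reads $\Delta\phi-W\phi=H/w$, which gives the support of $\Delta\phi$. By \eqref{w}, $w$ varies by a bounded factor on discs of radius $1/L$. Elliptic estimates on these discs reduce the claim $\phi=\cO(w^j)$ to the pointwise bound $|\phi|\le CL^Cw^j$ in $D_5$. Put $K=\sup|H|/w^{1+j}$. We treat the first angular modes and the higher ones separately.

\emph{First modes.} Consider the component $H_1(\rho)\cos\theta$; the sine component is treated in the same way. Take $\phi=\rho w\eta(\rho)\cos\theta$ with
$$
\eta'(\rho)=\rho^{-3}w^{-2}\int_0^\rho z^2H_1(z)\,dz,\qquad\eta(3)=0 .
$$
By \eqref{M} this solves the equation away from the origin. The origin is removable because $\phi$ is bounded. The second inequality in \eqref{w} gives $|\eta'|\le CKw^{j-1}$, and then $|\eta|\le CKw^{j-1}$, on $(0,5]$. Hence $|\phi|\le CKw^j$. For $\rho\ge3$ we have $\eta'=\rho J$ with $J=\int_0^3z^2H_1\,dz$. Therefore $\phi=\frac J2y_1+O(1/\rho)$ at infinity, which is \eqref{far}.

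\emph{Higher modes.} Let $\phi\in C_c^\infty(\R^2\setminus\{0\})$ contain only modes $n\ge2$. By \eqref{M},
$$
\int|\nabla\phi|^2+W\phi^2=\int(\rho w)^2\Big|\partial_\rho\frac{\phi}{\rho w}\Big|^2+\frac{(\partial_\theta\phi)^2-\phi^2}{\rho^2}\ge3\int\frac{\phi^2}{\rho^2}.
$$
Since $W$ is bounded and compactly supported, this form is coercive on the completion of such functions in the Dirichlet norm. The Lax--Milgram theorem gives a solution with $\|\phi/\rho\|_{L^2}\le C\|H/w\|_{L^2}$. It is smooth, and it is $O(\rho^2)$ at the origin and $O(\rho^{-2})$ at infinity. Thus $\phi=\cN\Delta\phi$. For $j=0$, the $L^2$ bound and elliptic estimates finish the proof.

For $j=1$, let $\eta_n$ be a sine or cosine coefficient of $\phi/(\rho w)$, and let $H_n$ be the corresponding coefficient of $H$. Then $\eta_n$ tends to zero at $0$ and at $\infty$, and
$$
(\rho^3w^2\eta_n')'-(n^2-1)\rho w^2\eta_n=\rho^2H_n .
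$$
At a maximum point of $|\eta_n|$ we obtain $|\eta_n|\le CK/(n^2-1)$. Summing over $n\ge2$ gives $|\phi|\le CKw$ in $D_5$.
\end{proof}

\begin{lemma}\label{lin}
For every $S\in\cY$ supported in $\overline{D_3}$ there is a planar $\phi\in\cX$ with
$$
\partial_t\Delta\phi^e+\Lambda\phi=S .
$$
\end{lemma}

\begin{proof}
If $S$ has zero circular means, its zero-mean primitive in $\theta$ is
$$
\partial_\theta^{-1}S=\frac1{2\pi}\int_0^{2\pi}\alpha\,S(\rho,\theta+\alpha)\,d\alpha .
$$
This operation preserves the support and the weighted bounds, and it reverses parity.

Apply Lemma \ref{invM} with $j=1$ to the even function $\partial_\theta^{-1}S^o$. We get an even $\phi_1=\cO(w)$ with $\Lambda\phi_1=S^o$. It is planar, because the linear term in \eqref{far} is a multiple of $y_1$.

What remains is the even function $S_1=S^e-\partial_t\Delta\phi_1=\cO(\vartheta w)$. Let $\overline{S}_1(\rho,t)$ be its circular mean, and put
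$$
\kappa(t)=-\frac1{2\pi}\int y_1S_1\,dy=\cO(\vartheta),\qquad S_2=S_1-\overline S_1-\kappa\,\partial_1\Omega_0 .
$$
Then $S_2=\cO(\vartheta w)$ has zero circular means, and $\int y_1S_2=0$ by \eqref{Om0}. The function $H=\partial_\theta^{-1}S_2$ is odd, and $\int y_2H=\int y_1S_2=0$. So $\int yH=0$. Lemma \ref{invM} with $j=0$, applied to $H/\vartheta$, gives an odd planar $\phi_2=\cO(\vartheta)$ with $\Lambda\phi_2=S_2$.

Finally, let $\Phi$ be the radial solution of $\Delta\Phi=\overline S_1$ that vanishes at the origin. By \eqref{w}, $\Phi=\cO(\vartheta w)$. Since $\vartheta T=1$, the even planar function
$$
\phi_3=\int_0^t(\Phi+\kappa\,\partial_1\psi_0)\,dt'
$$
is $\cO(w)$. The operator $\Lambda$ annihilates radial functions and, by \eqref{M}, also $\partial_1\psi_0=\rho w\cos\theta$. Hence $\Lambda\phi_3=0$, while $\partial_t\Delta\phi_3=S_1-S_2$. Take $\phi=\phi_1+\phi_2+\phi_3$.
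\end{proof}

The next lemma turns a planar correction into an axisymmetric one without changing it in the core.

\begin{lemma}\label{ext}
Let $\phi\in\cX$ be planar with speed $c$. Then $c=\cO(1)$, and there is an admissible function $\cE\phi\in\phi+\delta\cX$ with the same speed.
\end{lemma}

\begin{proof}
Write $\phi=\cN\Delta\phi-cy_1+k$. Both $\phi$ and $\cN\Delta\phi$ are $\cO(1)$, so $c$ is too. Put
$$
\widetilde\phi=G\Delta\phi-c\ell+k-k(\Delta\phi),\qquad e=\widetilde\phi-\phi .
$$
Lemma \ref{green}, applied to the even and odd parts separately, gives $e^e=\cO(\delta)$ and $e^o=\cO(\delta\vartheta)$. Let $\chi\in C_c^\infty(D_3)$ be radial and equal to $1$ on $D_2$, and set $\cE\phi=\widetilde\phi-\chi e$. This function is admissible, since $G\cL(\chi e)=\chi e$. The difference $\cE\phi-\phi=(1-\chi)e$ vanishes in $D_2$, and $w\ge1/16$ in $D_4\setminus D_2$. So it belongs to $\delta\cX$.
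\end{proof}

\subsection*{Induction and the speed of the ring}

\begin{lemma}\label{all}
For every $n\ge1$ there is an admissible $\psi_n\in\psi_0+\delta\cX$ with $\cR(\psi_n)\in\delta^n\cY$. For $n\ge2$ its speed satisfies $c(t)=-(\frac12+o(1))\delta L$ as $\delta\to0$, uniformly on $[-T,0]$.
\end{lemma}

\begin{proof}
Take $\psi_1=\cE\psi_0$. Since $\partial_t\psi_0=0$ and $\{\psi_0,\Omega_0\}=0$, the rules \eqref{rules} give $\cR(\psi_1)\in\delta\cY$.

Suppose that $\cR(\psi_n)=\delta^nS$ with $S\in\cY$. Let $\phi$ be given by Lemma \ref{lin}, and put $\psi_{n+1}=\psi_n-\delta^n\cE\phi$. We expand \eqref{res}, using $\psi_n-\psi_0\in\delta\cX$, $\cE\phi-\phi\in\delta\cX$ and $h^{-1}-1=-\delta y_1/h$. By \eqref{rules}, the following terms all lie in $\delta^{n+1}\cY$: the viscous term of the increment, the time derivative of its odd part, the term quadratic in the increment, and every term containing one of the three differences just listed or $\cL-\Delta$. Therefore
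$$
\cR(\psi_{n+1})\in\delta^n\big(S-\partial_t\Delta\phi^e-\Lambda\phi\big)+\delta^{n+1}\cY=\delta^{n+1}\cY .
$$
This proves the first claim.

Now let $n\ge2$, $\psi=\psi_n$ and $\Omega=\cL\psi=\Omega_0+\cO(\delta)$. Multiply \eqref{res} by $y_2h$ and integrate. Since $\int y_2\{\psi,\Omega\}=-\int\Omega\,\partial_1\psi$ and $\nu\le\vartheta\le\delta^3$, we find
$$
\int\Omega\,\partial_1\psi=\cO(\delta^2).
$$
On the other hand, Lemma \ref{green} and \eqref{Om0} give, in $D_4$,
$$
\partial_1\psi=\partial_1\cN\Omega-\frac{\delta L}{4\pi}\int\Omega-ch+O(\delta L^{3/4}).
$$
By antisymmetry of the kernel, $\int\Omega\,\partial_1\cN\Omega=0$. Since $\|\Omega\|_{L^1}\le C$, it follows that
$$
c\int h\Omega=-\frac{\delta L}{4\pi}\Big(\int\Omega\Big)^2+O(\delta L^{3/4}).
$$
Both integrals tend to $2\pi$, which gives the formula for $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ring}]
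Take $\psi=\psi_{N+1}$, $\Omega=\cL\psi$ and $Z(t)=\int_0^tc$. Then $Z'\le-\delta$ for small $\delta$. Let $V^0$ be the field \eqref{BS}, and let $\xi(t)=(1/\delta,0,Z(t))$, a point on the central circle of the ring. At the end we translate by $-e_1/\delta$.

Let $P=R_iR_j(V^0_iV^0_j)$ and
$$
g^0=V^0_t-\nu\Delta V^0+V^0\cdot\nabla V^0+\nabla P .
$$
The field $g^0(t)$ lies in $L^2$, is divergence free, and has curl $-h\cR(\psi)e_\varphi$. So $V^0$ and $g^0$ are Biot--Savart integrals of fields supported in the solid torus $\{|y|\le3\}$. This torus meets every ball of radius $z$ in a set of volume at most $C\min(z^3,z)$. Hence
$$
|V^0|\le CL^C,\qquad|g^0|\le CL^C\delta^{N+1}\le C\delta^N .
$$
The torus lies in $B(\xi,3/\delta)$, and the vorticity has integral zero. So $|V^0|\le CL^C\delta^{-2}|x-\xi|^{-3}$ outside $B(\xi,6/\delta)$. This proves (ii) for $V^0$, and (iii) follows from the Calder\'on--Zygmund theorem.

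It remains to make the core exactly rigid. For $z\in B(1)$ put $U^0(z,t)=V^0(\xi+z,t)-\xi'$. The point $\xi+z$ has $|y|<1$, and there $w=\mu$. Since $\psi\in\cX$ and $\vartheta\le\mu$,
\begin{equation}\label{quiet}
|\nabla^jU^0|\le C_jL^{C_j}\mu,\qquad|\partial_t\nabla^jU^0|\le C_jL^{C_j}\mu^2 .
\end{equation}
The potential $A(z,t)=\int_0^1\alpha\,U^0(\alpha z,t)\times z\,d\alpha$ satisfies $\curl A=U^0$ in $B(1)$. Choose $\chi_0\in C_c^\infty(B(1))$ equal to $1$ on $B(1/2)$, and put
$$
U^1=\curl(\chi_0A),\qquad V(x,t)=V^0(x,t)-U^1(x-\xi,t).
$$
Then $U^1$ also obeys \eqref{quiet}, and (i) and (ii) hold. With the pressure unchanged, the force becomes
$$
g=g^0+\big[-\partial_tU^1+\nu\Delta U^1-U^0\cdot\nabla U^1-U^1\cdot\nabla U^0+U^1\cdot\nabla U^1\big](x-\xi,t).
$$
The added term is supported in $B(\xi,1)$ and is bounded by $CL^C\mu^2=CL^C\delta^{-4}\nu^2$. This is (iv).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

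\emph{Step 1. Parameters.} By H\"older's inequality we may increase $q$ and $l$ slightly, so we assume $q>1$ and $l>1$. For $\sigma>0$ put
$$
\kappa_1=\frac2p+\frac3q-2-\sigma\Big(1-\frac1p\Big),\qquad
\kappa_2=\frac{5+\sigma}l-4-2\sigma,\qquad
\kappa_3=\frac{5+\sigma}s-3 .
$$
For the first assertion, choose $\sigma$ so small that $\kappa_1,\kappa_2>0$, and then choose $s\in(5/3,(5+\sigma)/3)$. For the second assertion, $s<p/(p-1)$ allows us to choose
$$
\max(0,3s-5)<\sigma<\frac{5-2p}{p-1}.
$$
Then $\kappa_1,\kappa_3>0$, and $\kappa_2$ is not needed.

Fix $m\ge4$ so large that $\eta=(1+\sigma)/m$ satisfies $2\eta<\min(1,\sigma)$ and $9\eta<\kappa_i$ for the relevant indices $i$. Fix $N$ with $N\eta\ge6+2\sigma$. For small $a>0$ we apply Proposition \ref{ring} with
$$
\delta=a^\eta,\qquad\nu=\delta^m=a^{1+\sigma},\qquad\text{and we put}\qquad U=\frac1{\nu a}=a^{-2-\sigma}.
$$

\emph{Step 2. The carrier.} Define
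$$
\big(u^c,\Pi^c,f^c\big)(x,t)=\Big(UV,\ U^2P,\ \frac{U^2}ag\Big)\Big(\frac xa,\frac{Ut}a\Big),\qquad\xi_a(t)=a\,\xi\Big(\frac{Ut}a\Big).
$$
Since $\nu Ua=1$, this is a smooth solution of \eqref{NS} on $\R^3\times[-\delta a^2,0]$. It satisfies
\begin{equation}\label{car}
u^c=\xi_a'\ \text{ in }B(\xi_a,a/2),\qquad|\xi_a(t)|\ge\delta U|t|,\qquad|f^c|\le Ca+C\delta^{-5}a^{-3}\mathbf 1_{B(\xi_a,a)} .
\end{equation}
Let $\tau=4/(\delta U)$. Since $2\eta<\sigma$, we have $2\tau\le\delta a^2$ for small $a$.

For $-2\tau\le t\le-\tau$ we have $|\xi_a|\ge4$, and the vorticity lies within distance $3a/\delta\le1$ of $\xi_a$. So for these times $u^c=\nabla\Phi$ in $B(2)$, where we normalize $\Phi(0,t)=0$, and
\begin{equation}\label{tail}
|u^c|+|\Phi|\le C\delta^{-4}Ua^3\quad\text{in }B(2).
\end{equation}

\emph{Step 3. The singular solution.} With $(v,\pi,F)$ from Lemma \ref{blow}, let
$$
(v_a,\pi_a,F_a)(x,t)=\big(a^{-1}v,\ a^{-2}\pi,\ a^{-3}F\big)\Big(\frac{x-\xi_a(t)}a,\frac t{a^2}\Big).
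$$
These fields are supported in $B(\xi_a,a/4)$, where $u^c=\xi_a'$. Hence $v_a\cdot\nabla u^c=0$ and
$$
\partial_tv_a+u^c\cdot\nabla v_a-\Delta v_a+v_a\cdot\nabla v_a+\nabla\pi_a=F_a .
$$
So $(u^c+v_a,\Pi^c+\pi_a)$ solves \eqref{NS} exactly, with force $f^c+F_a$. For $t\le-\tau$ the fields $v_a,\pi_a,F_a$ vanish in $B(2)$.

Choose a smooth $\zeta(t)\in[0,1]$ with $\zeta=0$ for $t\le-2\tau$, $\zeta=1$ for $t\ge-\tau$, and $|\zeta'|\le C/\tau$. In $Q(1)$ put
$$
u=\zeta u^c+v_a,\qquad
\Pi=\zeta\Pi^c+\pi_a-\zeta'\Phi+\tfrac12(\zeta-\zeta^2)|u^c|^2,\qquad
f=\zeta f^c+F_a ,
$$
with all three equal to zero for $t\le-2\tau$. For $t\ge-\tau$ we have just verified \eqref{NS}. For $-2\tau\le t\le-\tau$ it follows from $u^c=\nabla\Phi$ and $u^c\cdot\nabla u^c=\frac12\nabla|u^c|^2$.

The force is smooth on $\overline{Q(1)}$. The solution is smooth for $t<0$, so \eqref{LEI} holds with equality. Lemmas \ref{blow} and \ref{integ} give the integrability required of a suitable weak solution. Finally, $u^c$ is bounded, $\xi_a(t)\to0$ as $t\to0$, and $v$ is unbounded in every $Q(r)$. Hence $(0,0)$ is a singular point of $u$.

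\emph{Step 4. Smallness.} All the fields vanish outside a time interval of length $2\tau=8\delta^{-1}a^{2+\sigma}$. By Proposition \ref{ring}(ii) and Lemma \ref{integ},
$$
\|u\|_{L^{p,q}(Q(1))}\le C\delta^{-4}Ua^{3/q}\tau^{1/p}+Ca^{2/p+3/q-1}\le C\delta^{-5}a^{\kappa_1}+Ca .
$$
By \eqref{tail} and $1/\tau\le U$, the last two terms in $\Pi$ are bounded by $C\delta^{-8}U^2a^3$. With Proposition \ref{ring}(iii) and Lemma \ref{integ}, this gives
$$
\|\Pi\|_{L^l(Q(1))}\le C\delta^{-8}U^2a^{3/l}\tau^{1/l}+Ca^{5/l-2}\le C\delta^{-9}a^{\kappa_2}+Ca .
$$
Since $|F_a|\le Ca^{-3}\mathbf 1_{B(\xi_a,a)}$, the last bound in \eqref{car} yields
$$
\|f\|_{L^s(Q(1))}\le Ca+C\delta^{-5}a^{-3}(a^3\tau)^{1/s}\le Ca+C\delta^{-6}a^{\kappa_3}.
$$
Recall that $\delta=a^\eta$ and $9\eta<\kappa_i$. So each of the required norms tends to zero as $a\to0$. \qed

\section{Regularity above $5/2$ and proof of Theorem \ref{pos}}\label{s5}

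We adapt the absorption argument of \cite{HWZ} and the usual decay iteration. The point to check is that only the $L^{5/3}$ norm of $f$ has to be small.

We may assume $5/2<p<3$ and $\varepsilon\le1$. Subtract $\Delta^{-1}\Div(f\mathbf 1_{B(1)})$ from $\Pi$ and its gradient from $f$. This preserves suitability and the hypotheses, up to a constant factor. So we may also assume $\Div f=0$. Put
$$
I(r)=\|u\|_{L^{\infty,2}(Q(r))}^2+\|\nabla u\|_{L^2(Q(r))}^2 .
$$
In any $Q(r)$ we can split
\begin{equation}\label{split}
\Pi=\Pi_1+\Pi_2,\qquad\Pi_1=R_iR_j(u_iu_j\mathbf 1_{B(r)}),\qquad\Delta\Pi_2=0\ \text{ in }B(r).
\end{equation}

\emph{Step 1. A Caccioppoli estimate.} Let $1/2\le r<r'\le1$, and use \eqref{split} in $Q(r')$. Then $\|\Pi_1\|_{L^{p/2}}\le C\varepsilon^2$, so $\|\Pi_2\|_{L^1(Q(r'))}\le C\varepsilon$. By harmonicity,
$$
\|\Pi_2\|_{L^{1,\infty}(Q((r+r')/2))}\le C(r'-r)^{-3}\varepsilon .
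$$
Also $\|\Pi_1\|_{L^{3/2}}\le C\|u\|_{L^3(Q(r'))}^2$ and $\iint|f||u|\le\|f\|_{L^{5/3}}\|u\|_{L^{5/2}}\le C\varepsilon^2$. Inequality \eqref{LEI}, with a cut-off between $Q(r)$ and $Q((r+r')/2)$, gives
$$
I(r)\le\frac{C\varepsilon^2}{(r'-r)^2}+\frac{C\|u\|_{L^3(Q(r'))}^3}{r'-r}+\frac{C\varepsilon I(r')^{1/2}}{(r'-r)^4}.
$$
Interpolation between $L^p$ and $L^{10/3}$ shows that
$$
\|u\|_{L^3(Q(r'))}^3\le C\varepsilon^\alpha I(r')^{(3-\alpha)/2},\qquad\alpha=\frac p{10-3p}\in(1,3).
$$
Since $\alpha>1$, Young's inequality gives $I(r)\le\frac12I(r')+C\varepsilon^2(r'-r)^{-\beta}$ for some $\beta>0$. By Lemma \ref{iter}, $I(1/2)\le C\varepsilon^2$.

\emph{Step 2. Smallness at all scales.} Put
$$
\cI(r)=r^{-1}I(r),\qquad\cP(r)=r^{-3/2}\|\Pi-\overline\Pi_r\|_{L^{1,2}(Q(r))}.
$$
In \eqref{split} we have $\|\Pi_1\|_{L^{1,2}}\le C\|u\|_{L^{2,4}(Q(r))}^2\le Cr^{3/2}\cI(r)$. Taking $r=1/2$ gives $\cP(1/4)\le C\varepsilon$. For $0<\theta\le1/4$, the interior gradient estimate for $\Pi_2$ gives
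$$
\cP(\theta r)\le C\theta\,\cP(r)+C\theta^{-3/2}\cI(r).
$$
Next, take for $\phi$ in \eqref{LEI} the product of a cut-off for $Q(r)$, equal to $1$ on $Q(r/2)$, and the function $(\theta^2r^2-t)^{-3/2}\exp\big(-|x|^2/(4(\theta^2r^2-t))\big)$. Then $\phi\ge c(\theta r)^{-3}$ on $Q(\theta r)$, and
$$
\phi\le C(\theta r)^{-3},\qquad|\nabla\phi|\le C(\theta r)^{-4},\qquad|\phi_t+\Delta\phi|\le Cr^{-5}.
$$
Using $\|u\|_{L^3(Q(r))}^3\le Cr^2\cI(r)^{3/2}$ and $\|u\|_{L^{5/2}(Q(r))}\le Cr\,\cI(r)^{1/2}$, we obtain
$$
\cI(\theta r)\le C\theta^2\cI(r)+C\theta^{-2}\big(\cI(r)^{3/2}+\cP(r)\cI(r)^{1/2}\big)+C\theta^{-1}\varepsilon\,\cI(r)^{1/2}.
$$
By Young's inequality, $\Xi=\cI+\theta^{-7}\cP^2$ satisfies
$$
\Xi(\theta r)\le C\theta\,\Xi(r)+C_\theta\big(\Xi(r)^{3/2}+\Xi(r)^2+\varepsilon^2\big).
$$
Fix $\theta$ with $C\theta\le1/4$. For small $\varepsilon$, induction gives $\Xi(\theta^k/4)\le C\varepsilon^2$ for all $k\ge0$. Hence $\cI(r)\le C\varepsilon^2$ for all $r\le1/4$.

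\emph{Step 3. Conclusion.} Let $\mathcal D(r)=r^{-2}\iint_{Q(r)}|\Pi|^{3/2}$, which is finite. By \eqref{split},
$$
\mathcal D(\theta r)\le C\theta\,\mathcal D(r)+C\theta^{-2}\cI(r)^{3/2}.
$$
Iterating with a fixed small $\theta$ gives $\limsup_{r\to0}\mathcal D(r)\le C\varepsilon^3$. Also $r^{3s-5}\iint_{Q(r)}|f|^s\to0$ as $r\to0$. If $\varepsilon$ is small, Lemma \ref{CKN} applies at a small scale $r$. \qed

\section{Criteria for the box dimension and proof of Theorem \ref{box}}\label{s6}

For small $R$ put $U=R^{-27/23}$. This choice balances the two quantities
\begin{equation}\label{bal}
U^{10/3}R^5=(R/U)^{1/2}=R^{25/23}.
\end{equation}
The first is the contribution of a uniform drift $U$ to $\mathcal H(R)$. The second is the parabolic length of the time that a point moving with speed $U$ spends in $B(R)$.

\emph{Proof of (i).} Choose $\max(1,\gamma)<\gamma'<25/23$ and put $\lambda=R^{\gamma'}$. With $(v,\pi,F)$ from Lemma \ref{blow}, let
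$$
(u-Ue_3,\Pi,f)(x,t)=\big(\lambda^{-1}v,\ \lambda^{-2}\pi,\ \lambda^{-3}F\big)\Big(\frac{x-Ute_3}\lambda,\frac t{\lambda^2}\Big).
$$
By scaling and Galilean invariance, this is a suitable weak solution with smooth force, singular at $(0,0)$. Lemma \ref{integ} and \eqref{bal} give
$$
\mathcal H(R)\le C\big(R^{25/23}+\lambda+\lambda^{5/3}+\lambda^{5/4}\big)\le CR^{\gamma'} .
$$
The support of $f(\cdot,t)$ meets $B(R)$ only when $|t|\le2R/U$. Hence
$$
\iint_{Q(R)}|f|^{5/3}\le C\lambda^{-5}\lambda^3\,\frac RU=CR^{50/23-2\gamma'}\to0 .
$$

\emph{Proof of (ii).} Let $u=Ue_3+v(x-Ute_3,t)$ and $\Pi=\pi(x-Ute_3,t)$. Since $UR^2\to0$, this is defined in $Q(R)$ for small $R$. It is an unforced suitable weak solution, singular at $(0,0)$. Put $d_U=|x-Ute_3|+\sqrt{-t}$, which is at most $1$ in $Q(R)$. By \eqref{typeI},
$$
\mathcal H(R)\le CU^{10/3}R^5+C\iint_{Q(R)}d_U^{-4}\,dxdt .
$$
For $|t|\le2R/U$ we use $\int_{\R^3}d_U^{-4}\,dx\le C|t|^{-1/2}$. For $|t|\ge2R/U$ we use $d_U\ge U|t|/2$ in $B(R)$. The last integral is therefore at most
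$$
C(R/U)^{1/2}+CR^3\int_{2R/U}^\infty(Ut)^{-4}\,dt\le C(R/U)^{1/2}+C/U .
$$
By \eqref{bal}, $\mathcal H(R)\le CR^{25/23}$. \qed

\end{document}
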